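\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{contribution}{Contribution}

\newcommand{\cd}{\mathrel{{:}{-}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\adom}{\operatorname{adom}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\rel}[1]{\mathit{#1}}

\title{Which Datalog Programs Have Right-Adjoints?}
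\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ten Cate, Dalmau and Opr\v{s}al proved that tree-shaped almost-monadic (TAM)
Datalog programs have generalized right-adjoints, computable in doubly
exponential time. We turn this sufficient condition into a characterization:
a Datalog program has a generalized right-adjoint if and only if it is
equivalent to a TAM program that may call unary tests from a certain decidable
family. We also determine the cost of constructing the adjoint. It is
$2^{\Theta(n^{\lfloor k/2\rfloor})}$ in the worst case for a fixed program of
output arity $k\ge2$ and a target with $n$ elements, and
$2^{s^{\Theta(\log s)}}$ for a TAM program and a target of total size $s$.
For $\exists$Datalog, we show that no effective syntax captures the programs
with generalized right-adjoints. Finally, we give a central Pultr functor that
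is defined by trees and has no right-adjoint, answering a question of Dalmau,
Krokhin and Opr\v{s}al.
\end{abstract}

\section{Introduction}

A Datalog program $P$ turns each input instance $I$ into an output instance
$P(I)$. A \emph{right-adjoint} for $P$ translates homomorphism questions about
the output back to the input: it assigns to each $J$ an instance $J'$ such that
$P(I)\to J$ iff $I\to J'$. A \emph{generalized} right-adjoint may use finitely
many instances $J'$, and it keeps track of how the two homomorphisms correspond.

Ten Cate, Dalmau and Opr\v{s}al~\cite{CDO23,CDO24} introduced these adjoints as
a tool for constructing homomorphism dualities and data examples. Their main
theorem says that every program in the fragment \emph{TAM Datalog} has a
generalized right-adjoint. Some programs outside this fragment have one too.

\begin{example}\label{ex:odd}
The following program returns the nodes whose connected component is not
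bipartite.
\begin{align*}
\rel{Adj}(x,y)&\cd \rel{Edge}(x,y) &
\rel{Odd}(x,y)&\cd \rel{Adj}(x,y)\\
\rel{Adj}(x,y)&\cd \rel{Edge}(y,x) &
\rel{Odd}(x,y)&\cd \rel{Odd}(x,u),\rel{Adj}(u,v),\rel{Adj}(v,y)\\
\rel{Ans}(x)&\cd \rel{Odd}(x,x)
\end{align*}
It has no answers on acyclic instances, so no TAM program is equivalent to it.
We will see that it has a generalized right-adjoint.
\end{example}

The query in this example is unary. Our main result says that unary queries are
all that TAM Datalog is missing.

\begin{contribution}[Sections~\ref{sec:tests} and~\ref{sec:adjoints}]
We extend TAM Datalog with \emph{tests}, a decidable family of unary Datalog
queries. We prove that a Datalog program has a generalized right-adjoint if and
only if it is equivalent to a TAM program with tests. For tree-shaped programs
and for non-recursive programs, the tests can be omitted.
\end{contribution}

The construction in \cite[Theorem~4.6]{CDO23} takes doubly exponential time,
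and exponential time if all arities in the program are bounded. Neither
statement is the best possible.

\begin{contribution}[Section~\ref{sec:adjoints}]
For every fixed Datalog program of output arity $k\ge2$ that has a generalized
right-adjoint, we construct one in time $2^{O(n^{\lfloor k/2\rfloor})}$, where
$n=|\adom(J)|$. If a TAM program is part of the input, time $2^{s^{O(\log s)}}$
suffices for inputs of size $s$. Both bounds are tight. We also show that
constructing homomorphism dualities from TAM programs has doubly exponential
complexity, which was left open in~\cite{CDO23}.
\end{contribution}

One would like a similar characterization for programs that invent new
elements. There is none.

\begin{contribution}[Section~\ref{sec:beyond}]
Having a generalized right-adjoint is $\Sigma^0_2$-complete for Datalog, and
$\Pi^0_3$-hard for weakly acyclic $\exists$Datalog. The latter rules out any
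effective syntax. We also show that the known necessary condition for a central
Pultr functor to have a right-adjoint is not sufficient.
\end{contribution}

\paragraph{Related Work}
The closest work is~\cite{CDO23}, whose conference version is~\cite{CDO24}. A
converse to its main theorem is given there for Boolean non-recursive programs
\cite[Theorem~4.9]{CDO23}. Our construction for TAM programs refines the one in
that paper. Right-adjoints of central Pultr functors were studied by Foniok and
Tardif~\cite{FT15} for digraphs, and by Dalmau, Krokhin and
Opr\v{s}al~\cite{DKO24} for relational structures.

We borrow several tools from the study of constraint satisfaction problems
(CSPs). The program in our converse is a version of the arc-consistency program
of Feder and Vardi~\cite{FV98}. Describing a query by finitely many incomparable
CSP templates follows Bienvenu et al.~\cite{BCLW14}. Absorption is due to Barto
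and Kozik~\cite{BK12}. We rely on a theorem about it by Barto, Kozik and
Willard~\cite{BKW12}, and we use it, as is customary in that theory, to pass from
trees to arbitrary instances. Our tests are obtained with the Graham--Rothschild
theorem~\cite{GR71}. The bound $2^{s^{O(\log s)}}$ uses Razborov's random
polynomials~\cite{Raz87}, together with a dimension count of the kind used for
sparsification by Jansen and Pieterse~\cite{JP19}. The undecidability proofs
start from Hartmanis's encoding of computations~\cite{Har67}.

\section{Preliminaries}

\paragraph{Instances and Structures}
An \emph{instance} $I$ is a finite set of facts over a schema, and $\adom(I)$ is
the set of values in these facts. A \emph{structure} is an instance with a
finite domain that may also contain \emph{isolated} elements, which occur in no
fact. We write $A\to B$ if there is a homomorphism from $A$ to $B$. We use
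$\times$ for direct product, $\sqcup$ for disjoint union, and $\one$ for the
structure with one element $\infty$ and all possible facts. Connectedness and
cycles refer to the incidence multigraph of elements and facts. A \emph{forest}
is an acyclic structure, and a \emph{tree} is a connected forest.

\paragraph{Finitely Generated Classes}
A class of structures is \emph{finitely generated} if it has the form
$\{A\mid A\to D\text{ for some }D\in\cD\}$ for a finite set $\cD$. Such classes
are closed under finite unions and, by taking products, finite intersections. We
can choose the \emph{generators} $D\in\cD$ to be pairwise homomorphically
incomparable cores. They are then \emph{maximal}: if $A$ is in the class and
$D\to A$, then $A\to D$.

\paragraph{Datalog and TAM Datalog}
We follow~\cite{CDO23}. A program has disjoint input, auxiliary and output
schemas $\bfS_{in},\bfS_{aux},\bfS_{out}$. Rule bodies use input and auxiliary
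relations, and heads use auxiliary and output relations. The set of output facts
derived from $I$ is $P(I)$, and isolated elements of $I$ are ignored. The
\emph{output arity} is the largest arity in $\bfS_{out}$. To avoid degenerate
cases, input relations have positive arity and rule bodies are non-empty. Thus
$P(\emptyset)=\emptyset$.

A program is \emph{tree-shaped} if all rule bodies are forests. It is
\emph{almost monadic} if one can give each auxiliary relation at most one
\emph{articulation position} so that the following holds in every rule. A
variable in a non-articulation position of an auxiliary body atom occurs nowhere
else in the body, and is not in the articulation position of the head. A
\emph{TAM program} has both properties. We write the articulation position
first, and call an auxiliary relation \emph{global} if it has none.

$\exists$Datalog also allows existential quantifiers in heads. Here $P(I)$ is
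the output part of a universal solution, which is finite and computable if $P$
is weakly acyclic. Two programs are \emph{equivalent} if, on each $I$, their
outputs map to each other by homomorphisms fixing $\adom(I)$.

\paragraph{Right-Adjoints}
The next definition is \cite[Definition~4.3]{CDO23}, with its commuting diagram
spelled out in the form that the constructions of that paper provide.

\begin{definition}
A \emph{generalized right-adjoint} for $P$ assigns to each $\bfS_{out}$-instance
$J$ a finite set $\Omega_P(J)$ of pairs $(J',\iota)$, where $J'$ is an
$\bfS_{in}$-instance and $\iota$ is a partial map from $\adom(J')$ to
$\adom(J)$, such that for all $I$:
\begin{itemize}
\item[(A1)] for each $h:P(I)\to J$ there are $(J',\iota)\in\Omega_P(J)$ and
$g:I\to J'$ such that $\iota\circ g$ and $h$ are equal as partial maps on
$\adom(I)$;
\item[(A2)] for each $(J',\iota)\in\Omega_P(J)$ and $g:I\to J'$ there is an
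$h:P(I)\to J$ that agrees with $\iota\circ g$ on $\adom(I)\cap\adom(P(I))$.
\end{itemize}
For a \emph{weak} right-adjoint we omit $\iota$, and only require that
$P(I)\to J$ iff $I\to J'$ for some $J'\in\Omega_P(J)$.
\end{definition}

Infinite $I$ are also allowed in~\cite{CDO23}. By compactness, this makes no
difference for Datalog.

\section{TAM Datalog with Tests}\label{sec:tests}

A structure has \emph{bounded width} if some Boolean Datalog program accepts
exactly the instances that do not map to it. This property is decidable, and
such a program can be computed when it exists~\cite{BK14}. We write $(G,X)$ for
the expansion of $G$ by a unary relation $X$.

\begin{definition}
A \emph{test} is a pair $(G,X)$, with $G$ an $\bfS_{in}$-structure, such that
\begin{itemize}
\item[(T1)] $\one\to G$;
\item[(T2)] there is an $f:G\times G\to G$ with $f(x,y)\in X$ whenever $x\in X$
or $y\in X$;
\item[(T3)] $(G,X)$ has bounded width.
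\end{itemize}
The test \emph{flags} $v\in\adom(I)$ if no homomorphism $I\to G$ sends $v$ into
$X$.

A \emph{TAM program with tests} consists of tests $(G_1,X_1),\dots,(G_p,X_p)$
and a TAM program $T$ with input schema $\bfS_{in}\cup\{N_1,\dots,N_p\}$. Its
output on $I$ is
\[T\bigl(I\cup\{N_j(v)\mid (G_j,X_j)\text{ flags }v\}\bigr).\]
\end{definition}

\begin{example}
Let $G=K_2\sqcup\one$, where $K_2$ is a symmetric edge, and let $X$ consist of
the two elements of $K_2$. For (T2), put $f(x,y)=x$ if $x\in X$, and $f(x,y)=y$
otherwise. The flagged elements are the answers in Example~\ref{ex:odd}, and
that program also yields (T3).
\end{example}

Conditions (T1)--(T3) are decidable. By the first part of the next lemma, TAM
programs with tests are therefore an effective syntax for a fragment of Datalog.

\begin{lemma}\label{lem:tests}
Let $(G,X)$ be a test.
\begin{enumerate}
\item The flagged elements are defined by a Datalog program computable from
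$(G,X)$.
\item For each $I$, a single homomorphism $I\to G$ sends all unflagged elements
into $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, take the program given by (T3), add an argument $z$ ranging over
$\adom(I)$ to each derived relation, and replace each atom $X(x)$ by identifying
$x$ with $z$. For 2, start from the constant homomorphism given by (T1). Combine
it pointwise, using $f$, with one witnessing homomorphism for each unflagged
element.
\end{proof}

\section{Right-Adjoints}\label{sec:adjoints}

Let $R$ be a $k$-ary output relation of $P$. A \emph{marked structure}
$(I,X_1,\dots,X_k)$ is an $\bfS_{in}$-structure with $k$ further unary
relations. It is \emph{free} if $P(I)$ has no fact $R(\ba)$ with
$\ba\in X_1\times\dots\times X_k$. Let $\Free(P,R)$ be the class of free marked
structures. Anything that maps to a free marked structure is free.

\begin{theorem}\label{thm:main}
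For every Datalog program $P$, the following are equivalent:
\begin{enumerate}
\item $P$ has a generalized right-adjoint;
\item $\Free(P,R)$ is finitely generated for each output relation $R$;
\item $P$ is equivalent to a TAM program with tests.
\end{enumerate}
\end{theorem}

The implications $3\Rightarrow1\Rightarrow2$ are proved in
Appendix~\ref{app:adjoints}. The main work is $2\Rightarrow3$, in
Appendix~\ref{app:complete}. There we first show that the marks of each
generator are absorbing. It follows that every answer has a tree-shaped proof,
once we know the list of values that each input element can take in the
generators. We then enlarge these lists to lists that are defined by tests,
without losing any answer.

\begin{corollary}\label{cor:notests}
A tree-shaped or non-recursive Datalog program has a generalized right-adjoint
if and only if it is equivalent to a TAM program.
\end{corollary}

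\paragraph{The Cost of Constructing Adjoints}
A tree-shaped proof of a $k$-ary answer can be rooted so that no branch contains
more than half of the answer. This explains the exponent in the first bound
below.

\begin{theorem}\label{thm:upper}
\leavevmode
\begin{enumerate}
\item Fix $k\ge2$ and a Datalog program $P$ of output arity at most $k$. If $P$
has a generalized right-adjoint, then it has one for which $\Omega_P(J)$ is
computable in time $2^{O(n^{\lfloor k/2\rfloor})}$, where $n=|\adom(J)|$.
\item Given a TAM program $P$ and an instance $J$ of total size $s$, one can
compute $\Omega_P(J)$ in time $2^{s^{O(\log s)}}$. If the output arity is
bounded, exponential time suffices, whatever the other arities are.
\end{enumerate}
\end{theorem}

If $P$ commutes with disjoint unions, as connected programs do, the members of
$\Omega_P(J)$ can be replaced by their disjoint union. The same bounds then hold
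with $\Omega_P(J)$ a singleton.

\begin{theorem}\label{thm:lower}
The following lower bounds hold even for weak right-adjoints.
\begin{enumerate}
\item For each $k\ge2$ there is a one-rule TAM program $P$ of output arity $k$
such that, for each $n\ge2$ and some $J$ with $n$ elements, $\Omega_P(J)$ must
have a member with at least $2^{n^{\lfloor k/2\rfloor}}$ elements.
\item There is a $c>0$ such that, for TAM programs $P$ and instances $J$ of
arbitrarily large total size $s$, $\Omega_P(J)$ must have a member with at least
$2^{s^{c\log s}}$ elements.
\end{enumerate}
\end{theorem}

\paragraph{Homomorphism Dualities}
A \emph{dual set} for $(P,R)$ is a finite set of pointed instances such that
$R(\ba)\notin P(I)$ iff $(I,\ba)$ maps to one of them. Equivalently, it forms a
homomorphism duality with the unfoldings of $R$ in $P$.

\begin{corollary}\label{cor:duals}
Dual sets for TAM programs can be computed in doubly exponential time, and in
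the worst case they have doubly exponential size.
\end{corollary}

\section{Undecidability, $\exists$Datalog, and Pultr Functors}\label{sec:beyond}

Theorem~\ref{thm:main} characterizes programs up to equivalence. The next
theorem shows that it cannot be turned into a decision procedure. It also shows
that there is no analogue for $\exists$Datalog or for weak right-adjoints.

\begin{theorem}\label{thm:undecidable}
\leavevmode
\begin{enumerate}
\item Whether a Datalog program has a generalized right-adjoint is
$\Sigma^0_2$-complete.
\item Whether a Datalog program has a weak right-adjoint is $\Pi^0_3$-hard. So
is the question whether a weakly acyclic $\exists$Datalog program has a
generalized right-adjoint.
\item Neither property in 2 is the same as being equivalent to a member of some
recursively enumerable class of $\exists$Datalog programs.
\end{enumerate}
\end{theorem}

\paragraph{Pultr Functors}
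Once new elements can be invented, adjoints may fail to exist even for
non-recursive mappings defined by trees. A \emph{Pultr template} consists of a
structure $Q_0$ and, for each output relation $R$ of arity $r$, a structure
$Q_R$ with homomorphisms $\epsilon_1,\dots,\epsilon_r:Q_0\to Q_R$. Its
\emph{central functor} $\Gamma$ sends $I$ to the structure whose elements are
the homomorphisms $Q_0\to I$, with a fact
$R(g\circ\epsilon_1,\dots,g\circ\epsilon_r)$ for each $g:Q_R\to I$. These
functors are a special case of weakly acyclic $\exists$Datalog~\cite{CDO23}. The
left-adjoint $\Lambda$ of $\Gamma$ replaces elements by copies of $Q_0$ and
$R$-facts by copies of $Q_R$, glued along the $\epsilon_i$.

If $\Gamma$ has a right-adjoint, then $\Lambda$ sends each tree to a structure
homomorphically equivalent to a tree~\cite{FT15,DKO24}. Whether the converse
holds is stated as an open question in~\cite[Section~2]{DKO24}. It does not.

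\begin{theorem}\label{thm:pultr}
There is a Pultr template in which all structures are trees and all maps
$\epsilon_i$ are injective, so that $\Lambda$ sends trees to trees, but whose
central functor does not even have a weak right-adjoint.
\end{theorem}

\section{Conclusion}

TAM Datalog with tests captures exactly the Datalog programs that have
generalized right-adjoints, and it leads to tight bounds on the size of these
adjoints. No effective syntax does the same for $\exists$Datalog.

We have not settled: (i) whether it is decidable if a central Pultr functor has
a right-adjoint; (ii) whether Theorem~\ref{thm:pultr} holds for functors from
digraphs to digraphs, the setting of~\cite{FT15}, since our example uses several
relations; (iii) whether tests can be described by a restriction on the shape of
rules.

\appendix

\section{Proofs for Section~\ref{sec:adjoints}}\label{app:adjoints}

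\subsection*{Constructing adjoints}

A variable of a TAM rule is \emph{joined} if it occurs in the body in an input
atom or in an articulation position. Every other variable occurs exactly once in
the body. A rule is \emph{local} if either it has no input atom and at most one
joined variable, or it has exactly one input atom, which contains all joined
variables. The following is a variant of the normal form in~\cite{CDO23}.

\begin{lemma}\label{lem:local}
Every TAM program can be converted in polynomial time into an equivalent TAM
program with local rules.
\end{lemma}

\begin{proof}
Define $\rel{Dom}(x_j)\cd E(x_1,\dots,x_r)$ for all input relations $E$ and all
$j$. The joined variables and input atoms of a rule form a forest, and we hang
each non-global auxiliary body atom at its articulation variable. Root each tree
at a variable, using the articulation variable of the head where it occurs.

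Introduce a relation for each joined variable and each input atom. Its
articulation position holds that variable, or the parent of that atom. Its other
positions carry the head variables occurring in the corresponding subtree. It is
defined by one local rule, whose body consists of the atoms for the children
together with $\rel{Dom}(x)$ (for a variable $x$) or the input atom itself. For
each root other than the articulation variable of the head, project away the
articulation position to get a global relation. The original head is then
derived by a local rule.
\end{proof}

Fix $J$ with $n$ elements and let $J_\bot=\adom(J)\cup\{\bot\}$. Fix $d\ge0$. A
\emph{polynomial} on $J_\bot^r$ is an $\mathbb F_2$-linear combination of
products of at most $d$ indicator functions $[y_i=b]$. A subset of $J_\bot^r$ is
\emph{closed} if it is the set of common zeros of some polynomials. Closed sets
are preserved by intersection, so every set has a closure.

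\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}
\item $J_\bot^r$ has at most $2^{\mu^2}$ closed subsets, where
$\mu=(r(n+1)+1)^d$.
\item If each coordinate of a map $J_\bot^r\to J_\bot^{r'}$ is a projection or a
constant, then preimages of closed sets are closed.
\item A set $Z\subseteq J_\bot^r$ is closed if $r\le d$ or $|Z|<2^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials form a space of dimension at most $\mu$, and a closed set is
determined by a subspace. This gives 1. Substituting variables or constants into
a polynomial gives a polynomial, which proves 2.

For 3, let $\bc\notin Z$. We need a polynomial that is $1$ at $\bc$ and $0$ on
$Z$. If $r\le d$, take $\prod_i[y_i=c_i]$. Otherwise, choose $S\subseteq[r]$
uniformly at random. The function $1+\sum_{i\in S}(1+[y_i=c_i])$ is $1$ at
$\bc$, and vanishes at any other given point with probability $1/2$. A product
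of $d$ independent such functions fails to vanish on $Z$ with probability at
most $|Z|2^{-d}<1$.
\end{proof}

\begin{lemma}\label{lem:tam}
Every TAM program $T$ has a generalized right-adjoint computable within the
bounds of Theorem~\ref{thm:upper}(2). If $T$ is fixed, its rules are local, and
its auxiliary relations have at most $m\ge1$ non-articulation positions, then it
has one computable in time $2^{O(n^m)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local} we may assume that all rules are local. Let $d$ be the
minimum of the output arity and $\lceil\log_2(|J|+1)\rceil$, where $|J|$ is the
number of facts. By Lemma~\ref{lem:closed}(3), every relation $R^J$ is closed.

A \emph{context} $\gamma$ assigns to each global relation $A$ a closed set
$\gamma(A)$ of tuples of its arity. For output relations we put $\gamma(R)=R^J$.
A \emph{state} is a pair $(b,\Theta)$, where $b\in J_\bot$ and $\Theta$ assigns
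a closed set $\Theta(A)\subseteq J_\bot^{r}$ to each non-global auxiliary
relation $A$ of arity $r+1$.

Suppose we have a context and a state $(b_x,\Theta_x)$ for each joined variable
$x$ of a rule. Consider valuations $\alpha$ of the variables of the rule in
$J_\bot$ with $\alpha(x)=b_x$ for joined $x$. A non-global auxiliary atom
$A(x,\by)$ \emph{holds} under $\alpha$ if $\alpha(\by)\in\Theta_x(A)$. A global
or output atom $A(\by)$ \emph{holds} if $\alpha(\by)\in\gamma(A)$. The rule is
\emph{respected} if its head holds under every $\alpha$ under which all
auxiliary body atoms hold.

For each context $\gamma$ that respects the rules without joined variables, we
define an instance $J_\gamma$. It contains $E(\sigma_1,\dots,\sigma_r)$ if each
state $\sigma_i$ respects all rules with one joined variable and no input atom,
and $(\sigma_1,\dots,\sigma_r)$ respects all rules whose input atom uses $E$.
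Put $\iota(b,\Theta)=b$ for $b\ne\bot$. Let $\Omega_T(J)$ consist of these pairs
$(J_\gamma,\iota)$.

For (A2), let $g:I\to J_\gamma$ and write $g(v)=(h(v),\Theta_v)$. By induction
on derivations, $h(\ba)\in\Theta_v(A)$ for each derived non-global fact
$A(v,\ba)$, and $h(\ba)\in\gamma(A)$ for each derived global or output fact
$A(\ba)$. So $h$ maps $T(I)$ to $J$.

For (A1), extend $h:T(I)\to J$ to $\adom(I)$ by the value $\bot$. For auxiliary
$A$, put
\[\Theta_v(A)=\{h(\ba)\mid A(v,\ba)\text{ is derived}\},\qquad
\gamma(A)=\{h(\ba)\mid A(\ba)\text{ is derived}\}\]
in the non-global and the global case respectively. Consider a rule and an
assignment of its joined variables in $I$ that satisfies its input atom, if any.
The corresponding pairs $(h(v),\Theta_v)$, with $\gamma$, respect the rule.
Indeed, the other variables occur once in the body, so derived facts witnessing
the body atoms can be chosen independently, and they combine into a match of the
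body.

Now replace all these sets by their closures. Enlarging the set used for the
head preserves respect. If the values for all auxiliary body atoms but one are
fixed, then the tuples for the remaining atom that make the head hold form a
closed set, by Lemma~\ref{lem:closed}(2). So the sets used for the body atoms
can be closed, one atom at a time, and the rule stays respected. Hence
$g(v)=(h(v),\Theta_v)$, with the closed sets, is a homomorphism $I\to J_\gamma$
as required.

Finally, we count. We have $\mu\le s^{O(d)}$, so there are $2^{s^{O(d+1)}}$
contexts, states and candidate facts. They can be enumerated by listing bases of
subspaces, and each rule can be checked by trying all $2^{s^{O(1)}}$ valuations.
As $d=O(\log s)$, and $d$ is at most the output arity, this gives the first
claim. For the second, each relation has at most $2^{(n+1)^m}$ possible sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $3\Rightarrow1$]
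Let $T$ have tests $(G_j,X_j)$, $j\le p$, and let $I^+$ be $I$ with the
$N_j$-facts added. For $(K,\iota)\in\Omega_T(J)$, take the product of the
$\bfS_{in}$-reduct of $K$ with $G_1,\dots,G_p$. Let $K'$ be its substructure on
the tuples $(x,e_1,\dots,e_p)$ such that, for each $j$, $N_j(x)\in K$ or
$e_j\in X_j$.

The first coordinate of a homomorphism $I\to K'$ is a homomorphism $I^+\to K$,
because an element flagged by the $j$th test has $e_j\notin X_j$. Conversely, by
Lemma~\ref{lem:tests}(2), every homomorphism $I^+\to K$ is the first coordinate
of a homomorphism $I\to K'$. So the instances $K'$, with $\iota$ applied to the
first coordinate, satisfy (A1) and (A2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $1\Rightarrow2$]
Let $R$ be $k$-ary. Let $J$ contain all output facts over the set $\{0,1\}^k$,
except the facts $R(b_1,\dots,b_k)$ in which $b_i[i]=1$ for all $i$. Turn each
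$(J',\iota)\in\Omega_P(J)$ into a marked structure: add an isolated element, and
let $X_i$ consist of all $e$ such that $\iota(e)$ is undefined or
$\iota(e)[i]=1$. By (A2) for the identity on $J'$, the map $\iota$ is defined on
$\adom(P(J'))$ and sends $P(J')$ into $J$. So this marked structure is free.

Conversely, let $(I,Y_1,\dots,Y_k)$ be free. Setting $h(v)[i]=1$ iff $v\in Y_i$
defines a homomorphism $P(I)\to J$. The map $g$ given by (A1), extended by
sending isolated elements to the new element, sends each $Y_i$ into $X_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Part 2 is contained in Lemma~\ref{lem:tam}. For part 1,
Appendix~\ref{app:complete} gives an equivalent TAM program with tests whose
rules are local and whose auxiliary relations have at most $\lfloor k/2\rfloor$
non-articulation positions. Apply Lemma~\ref{lem:tam}. Passing from $K$ to $K'$
above multiplies the number of elements by a constant.
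\end{proof}

\subsection*{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both parts we give an $I$ with $P(I)\subseteq J$. There is then a
$g:I\to J'$ with $J'\in\Omega_P(J)$. Also $P(J')\to J$, because $J'\to J'$. We
show that $g$ is injective on a large set.

(1) Let $m=\lfloor k/2\rfloor$. Take the rule
$R(\bx,\by)\cd E(u,\bx),E'(u,\by)$, where $\bx,\by$ are $m$-tuples, and let
$J=\{R(\bb,\bc)\mid \bb,\bc\in[n]^m,\ \bb\ne\bc\}$. (For odd $k$, repeat the
last argument of $R$ throughout.) For each $Z\subseteq[n]^m$, let $I$ contain
$E(u_Z,\bb)$ for $\bb\in Z$ and $E'(u_Z,\bc)$ for $\bc\notin Z$. If
$g(u_Z)=g(u_{Z'})$ and $\bb\in Z\setminus Z'$, then $P(J')$ contains
$R(g(\bb),g(\bb))$, so it does not map to $J$.

(2) Let $d,t\ge2$, and let $\by_i=(y_{i,1},\dots,y_{i,t})$ for $i\in[d]$. The
TAM program $P_{d,t}$ has the following rules, for $i\in[d]$ and $j\in[t]$:
\begin{align*}
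A_0(x,\by_1,\dots,\by_d)&\cd E(x,\by_1,\dots,\by_d)\\
A_i(x',z_1,\dots,z_{i-1},y_{i,j},\by_{i+1},\dots,\by_d)&\cd
 A_{i-1}(x,z_1,\dots,z_{i-1},\by_i,\dots,\by_d),E_j(x,x')\\
R(z_1,\dots,z_d)&\cd A_d(x,z_1,\dots,z_d)\\
O'(x)&\cd O(x).
\end{align*}
Let $J$ consist of $O'(1)$ and all $R$-facts over $\{0,1\}$ except
$R(1,\dots,1)$. For $w\in[t]^d$, let $\mathbf e_w\in\{0,1\}^{[d]\times[t]}$ have
its ones at the positions $(i,w_i)$. The instance $I$ contains $O(1)$ and, for
each $Z\subseteq[t]^d$, the following: the facts $E(u_Z,\mathbf e_w)$ for
$w\in Z$, and for each $w'\notin Z$ a fresh directed path from $u_Z$ with labels
$E_{w'_1},\dots,E_{w'_d}$.

The path for $w'$ selects only ones from $\mathbf e_w$ exactly if $w=w'$. Hence
$P_{d,t}(I)\subseteq J$. If $g(u_Z)=g(u_{Z'})$ with $Z\ne Z'$, then
$P_{d,t}(J')$ contains $O'(g(1))$ and $R(g(1),\dots,g(1))$, so it does not map
to $J$. Thus $J'$ has at least $2^{t^d}$ elements. For $t=2^d$ we have
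$s=t^{\Theta(1)}$ and $t^d=t^{\log_2t}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:duals}]
We may assume that $R$ is the only output relation. The instance $J$ in the
proof of $1\Rightarrow2$ has size $2^{O(k^2)}$. So Lemma~\ref{lem:tam} yields a
generating set of $\Free(P,R)$ in doubly exponential time. Pointing each member
at every tuple of non-isolated elements in $X_1\times\dots\times X_k$ gives a
dual set.

The program $P_{d,2}$ has size polynomial in $d$. With $I$ as above,
$(I,1,\dots,1)$ maps to some member $(D,\bb)$ of any dual set, and
$R(\bb)\notin P_{d,2}(D)$. As before, the $2^{2^d}$ elements $u_Z$ have distinct
images.
\end{proof}

\section{Expressive Completeness of TAM Datalog with Tests}\label{app:complete}

We prove $2\Rightarrow3$ of Theorem~\ref{thm:main}. Programs for different
output relations can be merged, so we fix one relation $R$, of arity $k$. Write
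$q(I)=\{\ba\mid R(\ba)\in P(I)\}$. Let $\cD$ be the set of generators of
$\Free(P,R)$, chosen as incomparable cores. It is non-empty, since the empty
structure is free.

We use two known theorems.

\begin{theorem}[{\cite{BKW12}; see also \cite[Section~3.9.1]{Brady}}]\label{thm:bkw}
Let $t$ be an idempotent operation on a finite non-empty set $Y$, and let
$B\subseteq C\subseteq Y^p$ be closed under $t$. Suppose that every coordinate
projection of $B$ equals $Y$, and that $C$ contains all constant tuples. Suppose
also that applying $t$ to tuples from $C$, of which at most one is outside $B$,
always gives a tuple in $B$. Then $B$ contains a constant tuple.
\end{theorem}

A surjection $\alpha:[N]\to[p]$ is \emph{rigid} if
$\min\alpha^{-1}(1)<\dots<\min\alpha^{-1}(p)$.

\begin{theorem}[\cite{GR71}]\label{thm:gr}
For all $\ell$ and $c$ there is an $N$ with the following property. For every
$c$-colouring of the rigid surjections $[N]\to[p]$, $p\le\ell$, there is a rigid
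surjection $\rho:[N]\to[\ell]$ such that, for rigid $\alpha:[\ell]\to[p]$, the
colour of $\alpha\circ\rho$ depends only on $p$.
\end{theorem}

The theorem is usually stated for a single $p$. This form follows by applying it
once for each $p\le\ell$.

\subsection*{Step 1: Answers have tree-shaped proofs}

\begin{lemma}\label{lem:absorb}
For each $(D,X_1,\dots,X_k)\in\cD$ there is an idempotent homomorphism
$t:D^{2^k}\to D$ such that, for each $i$, the value of $t$ is in $X_i$ whenever
at most one argument is outside $X_i$.
\end{lemma}

\begin{proof}
Fix $i$. Mark $D\times D$ with $(X_i\times D)\cup(D\times X_i)$ in place $i$,
and with $X_j\times X_j$ in each place $j\ne i$. This marked structure is free,
since one of the two projections would send a violating tuple to a violating
tuple of $D$. The generator $D$ maps to it diagonally. By maximality, there is a
homomorphism $f_i$ from it to $D$. As $D$ is a core, $x\mapsto f_i(x,x)$ is an
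automorphism of the marked structure. Composing with its inverse makes $f_i$
idempotent.

Let $t_0(x)=x$ and $t_i(\bx,\by)=f_i(t_{i-1}(\bx),t_{i-1}(\by))$. Each $t_i$
preserves all marks. By induction, $t_i$ has the required property for
$X_1,\dots,X_i$. For $X_j$ with $j<i$, both arguments of $f_i$ lie in $X_j$. For
$X_i$, at least one of them lies in $X_i$. Take $t=t_k$.
\end{proof}

Let $(\Delta,X_1,\dots,X_k)$ be the disjoint union of the members of $\cD$. A
\emph{list structure} $(I,L)$ is an $\bfS_{in}$-structure with a set
$L(v)\subseteq\Delta$ for each element $v$. The \emph{true lists} of $I$ are
\[L_I(v)=\{f(v)\mid f:I\to\Delta\sqcup\one\}\cap\Delta,\]
where marks are ignored. Thus $d\in L_I(v)$ iff the component of $v$ has a
homomorphism to $\Delta$ that sends $v$ to $d$.

A structure \emph{over $I$} is a structure $H$ with a homomorphism $\pi:H\to I$.
An \emph{$L$-colouring} of $H$ in $D\in\cD$ is a homomorphism $f:H\to D$ with
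$f(u)\in L(\pi(u))$ for all $u$. A \emph{refutation} of a $k$-tuple $\ba$ in
$(I,L)$ is a forest $H$ over $I$ with a tuple $\bu$ such that $\pi(\bu)=\ba$,
and such that no $L$-colouring of $H$ in any $D\in\cD$ sends $\bu$ into
$X_1\times\dots\times X_k$.

\begin{lemma}\label{lem:refutation}
$\ba\in q(I)$ if and only if $\ba$ has a refutation in $(I,L_I)$.
\end{lemma}

\begin{proof}
For a forest $H$ over $I$, form $H[I]$ by attaching at each element $u$ a fresh
copy of the component of $\pi(u)$ in $I$, with $\pi(u)$ identified with $u$. The
$L_I$-colourings of $H$ in $D$ are exactly the restrictions of the homomorphisms
$H[I]\to D$. So $(H,\bu)$ is a refutation iff $(H[I],\{u_1\},\dots,\{u_k\})$ is
not free, that is, iff $\bu\in q(H[I])$. Since $\pi$ extends to a homomorphism
$H[I]\to I$, a refutation gives $\ba\in q(I)$.

Now suppose that $\ba$ has no refutation. Call an $L_I$-colouring \emph{pinned}
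if it sends all of $\pi^{-1}(a_i)$ into $X_i$, for each $i$. For a forest $H$
over $I$, the structure $H[I]$, marked with the subsets $\pi^{-1}(a_i)$ of $H$,
is free by the previous paragraph. So $H$ has a pinned colouring in some
$D\in\cD$. One $D$ works for all forests, as otherwise a disjoint union of
counterexamples would have no pinned colouring at all. Fix this $D$, and take
$t$ from Lemma~\ref{lem:absorb}. From now on all colourings are in $D$.

One-element forests show that every component of $I$ maps to $D$. Therefore
\begin{equation}\label{eq:lists}
L_I(v)\cap D=\{f(v)\mid f:I\to D\}.
\end{equation}
In particular, this set is closed under $t$. So applying $t$ pointwise to
$L_I$-colourings gives an $L_I$-colouring, which is pinned if at most one
argument is not.

Enumerate the elements of $I$ as $v_1,\dots,v_e$. Let $\cC_j$ be the class of
structures over $I$ in which every cycle meets $\pi^{-1}(\{v_1,\dots,v_j\})$.
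It is closed under gluing two members at one element with the same image. We
show by induction that every member of $\cC_j$ has a pinned colouring. We have
proved this for $j=0$. For $j=e$, it applies to $I$ itself and gives
$(I,\{a_1\},\dots,\{a_k\})\to D$, so that $\ba\notin q(I)$.

Assume the claim for $j$, and let $v=v_{j+1}$. For $H\in\cC_j$ and
$u\in\pi^{-1}(v)$, consider the non-empty set of values that pinned colourings
take at $u$. Gluing two structures at such elements intersects these sets. So
there is a least such set $Y$, attained by some $(H_0,u_0)$. It is closed under
$t$.

Let $H\in\cC_{j+1}$. Form $H'$ by removing the elements over $v$ and replacing
each of their occurrences in a fact by a separate new element over $v$. Call the
new elements $z_1,\dots,z_p$. We may assume $p\ge1$, since otherwise
$H\in\cC_j$. The new elements lie on no cycle, so $H'\in\cC_j$. Let $C$ be the
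set of tuples in $Y^p$ that $L_I$-colourings of $H'$ assign to
$(z_1,\dots,z_p)$. Define $B$ in the same way with pinned colourings.

By~\eqref{eq:lists}, the colourings $f\circ\pi$ with $f:I\to D$ put all constant
tuples into $C$. Next, glue a copy of $(H_0,u_0)$ to each $z_i$. The result is
in $\cC_j$, and its pinned colourings send every $z_i$ into $Y$. As $Y$ is
least, each $z_i$ takes every value in $Y$. So all projections of $B$ equal $Y$.
The remaining hypotheses of Theorem~\ref{thm:bkw} follow from the observation
after~\eqref{eq:lists}. Hence $B$ contains a constant tuple. Giving its value to
all elements over $v$ yields a pinned colouring of $H$.
\end{proof}

\subsection*{Step 2: A TAM program that finds refutations}

Encode $(I,L)$ by adding to $I$ a fact $N_d(v)$ whenever
$d\in\Delta\setminus L(v)$. Let $m=\max(1,\lfloor k/2\rfloor)$. For
$S\subseteq[k]$ with $|S|\le m$ and $Y\subseteq\Delta$, the program $T$ has an
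auxiliary relation $A_{S,Y}(x,\by_S)$ and a global relation $C_{S,Y}(\by_S)$,
where $\by_S=(y_i)_{i\in S}$. Let $Y^*$ be the union of the members of $\cD$
that meet $Y$. The rules are all rules of the following forms that use these
relations. In each body the index sets are pairwise disjoint, and
$\bx=(x_1,\dots,x_r)$.
\begin{align*}
A_{\emptyset,\Delta}(x_j)&\cd E(\bx)\tag{R1}\\
A_{\emptyset,\Delta\setminus\{d\}}(x)&\cd N_d(x)\tag{R2}\\
A_{\{i\},X_i}(x,x)&\cd A_{\emptyset,\Delta}(x)\tag{R3}\\
A_{S\cup S',Y\cap Y'}(x,\by_{S\cup S'})&\cd
  A_{S,Y}(x,\by_S),A_{S',Y'}(x,\by_{S'})\tag{R4}\\
A_{S,Y}(x_j,\by_S)&\cd
  E(\bx),A_{S_1,Y_1}(x_1,\by_{S_1}),\dots,A_{S_r,Y_r}(x_r,\by_{S_r})\tag{R5}\\
C_{S,Y}(\by_S)&\cd A_{S,Y}(x,\by_S)\tag{R6}\\
A_{S,Y^*}(x,\by_S)&\cd A_{\emptyset,\Delta}(x),C_{S,Y}(\by_S)\tag{R7}\\
R(\by)&\cd A_{S_1,Y_1}(x,\by_{S_1}),\dots,A_{S_p,Y_p}(x,\by_{S_p})\tag{R8}\\
R(\by)&\cd
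  E(\bx),A_{S_1,Y_1}(x_1,\by_{S_1}),\dots,A_{S_r,Y_r}(x_r,\by_{S_r})\tag{R9}
\end{align*}
The side conditions are:
\begin{itemize}
\item in (R5), $S=\bigcup_iS_i$, and $Y$ is the $j$th projection of
$E^\Delta\cap\prod_iY_i$;
\item in (R8), $1\le p\le k+1$, $\bigcup_iS_i=[k]$, and $\bigcap_iY_i=\emptyset$;
\item in (R9), $\bigcup_iS_i=[k]$ and $E^\Delta\cap\prod_iY_i=\emptyset$.
\end{itemize}
This is a TAM program with local rules, and its auxiliary relations have at most
$m$ non-articulation positions. Write $T(I,L)$ for its set of answers. This set
can only shrink when the lists grow.

\begin{lemma}\label{lem:program}
$T(I,L_I)=q(I)$ for every structure $I$. If $I$ has no isolated elements, then
for every $L$, the set $T(I,L)$ consists of the tuples that have a refutation in
$(I,L)$.
\end{lemma}

\begin{proof}
Isolated elements have true list $\Delta$, so both programs ignore them. The
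first claim therefore follows from the second and Lemma~\ref{lem:refutation}.

An \emph{$S$-piece} is a forest over $I$ with a root element and a tuple
$(u_i)_{i\in S}$. Its \emph{value} is the set of images of the root under
$L$-colourings, in any $D\in\cD$, that send $u_i$ into $X_i$ for all $i\in S$.
Every piece is built from one-element pieces by three operations: identifying
the roots of two pieces, joining the roots of several pieces by a fact, and
adding an isolated element as the new root. Rules (R1)--(R4) compute the values
of one-element pieces. The three operations change values as in (R4), as in
(R5), and as in (R6)--(R7) followed by intersection with the list of the new
root.

So, for each $S$-piece with $|S|\le m$ and value $Y$, the fact $A_{S,Y}$ is
derived at the image of its root and tuple. Conversely, by induction on
derivations, each derived $A_{S,Y}$-fact is the image of an $S$-piece whose
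value is contained in $Y$. Gluing such pieces as in (R8) or (R9) gives a
refutation of the derived tuple.

Now take a refutation $(H,\bu)$. It is non-empty, since $\cD\ne\emptyset$. Make
its incidence graph a tree by adding edges between elements of different
components. This tree has a node whose removal leaves only components that
contain $u_i$ for at most $k/2$ indices $i$. (To find it, keep moving towards a
component that has more.)

If this node is a fact, the components are pieces rooted at its arguments, and
(R9) derives $R(\pi(\bu))$. If it is an element $u$, then each component
together with $u$ is a piece rooted at $u$. Add a one-element $\{i\}$-piece for
each $i$ with $u_i=u$, and a one-element $\emptyset$-piece. Merge all
$\emptyset$-pieces into one. At most $k+1$ pieces remain, and their values have
empty intersection. So (R8) derives $R(\pi(\bu))$.
\end{proof}

\subsection*{Step 3: Replacing the true lists by tests}

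A homomorphism $g:(I,L)\to(I',L')$ of list structures is a homomorphism
$I\to I'$ with $L(v)\subseteq L'(g(v))$ for all $v$. In other words, we regard
each condition $d\in L(v)$ as a unary relation. Let $A\otimes B$ be the direct
product of the underlying structures, where the list of a pair is the
\emph{union} of the two lists. This operation is associative, commutative and
monotone under homomorphisms. Its unit is $\one$ with the empty list.

By Lemma~\ref{lem:tam} and the implication $1\Rightarrow2$, the class
$\Free(T,R)$ has a finite generating set $\cF$. For $F\in\cF$, put
$L^F(e)=\{d\mid N_d(e)\notin F\}$. For $A=(I,L)$, let $A\ltimes F$ be the
$\bfS_{in}$-structure induced by $I\times F$ on the pairs $(v,e)$ with
$L^F(e)\subseteq L(v)$, where $(v,e)$ carries the marks of $e$. Call $A$
\emph{good} if $A\ltimes F\in\Free(P,R)$ for all $F\in\cF$. Anything that maps
to a good list structure is good.

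\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item If $(I,L)$ is good, then $q(I)\subseteq T(I,L)$.
\item If $L(v)\subseteq L_I(v)$ for all $v$, then $(I,L)$ is good.
\item For each list structure $B$, the class $\{A\mid A\otimes B\text{ is
good}\}$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ba\notin T(I,L)$. The encoding of $(I,L)$, marked with
$\{a_1\},\dots,\{a_k\}$, has a homomorphism $g$ to some $F\in\cF$. As $g$
preserves the $N_d$, we have $L^F(g(v))\subseteq L(v)$. So $v\mapsto(v,g(v))$
maps $(I,\{a_1\},\dots,\{a_k\})$ to the free structure $(I,L)\ltimes F$. Hence
$\ba\notin q(I)$.

(2) Let $I'$ underlie $(I,L)\ltimes F$. The first projection shows that
$L_{I'}(v,e)\supseteq L_I(v)\supseteq L^F(e)$. So the second projection maps the
encoding of $(I',L_{I'})$ to $F$, and it preserves marks. Thus $T(I',L_{I'})$
misses the product of the marks. By Lemma~\ref{lem:program}, so does $q(I')$.

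(3) Fix $F\in\cF$ and $D\in\cD$, and write $L$ for the lists of $B$. Form a list
structure on the pairs $(\lambda,f)$, where $\lambda\subseteq\Delta$ and $f$
maps $\{(b,e)\mid L^F(e)\subseteq\lambda\cup L(b)\}$ to $D$ so that $f(b,e)$
carries all marks of $e$. The list of $(\lambda,f)$ is $\lambda$. A tuple
$((\lambda_i,f_i))_i$ is in the relation $E$ if $(f_i(b_i,e_i))_i\in E^D$
whenever $(b_i)_i\in E^B$, $(e_i)_i\in E^F$, and all these values are defined.
By currying, $A$ maps to this list structure iff $(A\otimes B)\ltimes F\to D$.
Now take the union over $D$ and the intersection over $F$.
\end{proof}

\begin{lemma}\label{lem:words}
There is a good list structure $W$ such that $\one\to W$, $W\otimes W\to W$, and
$(I,L_I)\to W$ for all $I$.
\end{lemma}

\begin{proof}
In $\Delta\sqcup\one$, give each $d\in\Delta$ the list $\{d\}$, and give
$\infty$ the empty list. Let $W_N$ be the $N$th $\otimes$-power of this list
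structure. Its elements are words of length $N$, and the list of a word is its
set of letters from $\Delta$. The coordinate projections and
Lemma~\ref{lem:good}(2) show that $W_N$ is good. Listing all homomorphisms
$I\to\Delta\sqcup\one$ gives $(I,L_I)\to W_N$ for some $N$.

Let $\red(w)$ be the word obtained from $w$ by keeping only the first occurrence
of each letter. The elements of $W$ are the non-empty words without repeated
letters, with lists as before. Its facts are the images under $\red$ of the
facts of all $W_N$. Then $W$ is finite and $W_N\to W$ for all $N$. In
particular, $\one\to W$ and $(I,L_I)\to W$. The map $(w,w')\mapsto\red(ww')$ is
a homomorphism $W\otimes W\to W$, because
$\red(\red(w)\red(w'))=\red(ww')$.

It remains to show that $W$ is good. The good list structures are finitely
generated, by Lemma~\ref{lem:good}(3) with $B=\one$. Repeating the last letter
gives $W_N\to W_{N+1}$ and does not change $\red$. So one generator $K$ receives
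homomorphisms from all $W_N$. For the same reason, there is an $\ell$ such that
every element and every fact of $W$ comes from $W_\ell$.

Take $g:W_N\to K$. Colour each rigid surjection $\alpha:[N]\to[p]$ by the tuple
$(g(z\circ\alpha))_z$, where $z$ ranges over the words of length $p$ in $W$. The
number of colours does not depend on $N$. So, for a suitable $N$,
Theorem~\ref{thm:gr} provides $\rho:[N]\to[\ell]$. The map
$w\mapsto g(w\circ\rho)$ is a homomorphism $W_\ell\to K$. Each $w$ equals
$\red(w)\circ\alpha$ for a rigid $\alpha$, so $g(w\circ\rho)$ depends only on
$\red(w)$. By the choice of $\ell$, this gives $W\to K$.
\end{proof}

Tests based on $W$ would satisfy (T1) and (T2), but nothing so far gives (T3).
We therefore enlarge $W$ once more.

\begin{lemma}\label{lem:final}
There is a good list structure $G$ with $W\to G$ and $G\otimes G\to G$ such
that, for each $d\in\Delta$, the pair $(G,X^d)$ is a test. Here $X^d$ is the set
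of elements whose list contains $d$.
\end{lemma}

\begin{proof}
The class $\mathcal K=\{A\mid A\otimes W\text{ is good}\}$ is finitely generated
and contains $\one$. Let $M$ be a maximal generator with $\one\to M$. As
$W\otimes W\to W$, we have $M\otimes W\in\mathcal K$. As $\one\to W$, we have
$M\to M\otimes W$. Hence $M$ is good and, by maximality, $M\otimes W\to M$.

Write $L$ for the lists of $M$. The elements of $G$ are the pairs $(\lambda,f)$,
where $\lambda\subseteq\Delta$ and $f$ is a map from the domain of $M$ to itself
with $\lambda\cup L(b)\subseteq L(f(b))$ for all $b$. The list of $(\lambda,f)$
is $\lambda$. A tuple $((\lambda_i,f_i))_i$ is in $E^G$ if $(f_i(b_i))_i\in E^M$
for all $(b_i)_i\in E^M$. By currying,
\[A\to G\iff A\otimes M\to M.\]
This gives $\one\to G$, $W\to G$ and $G\otimes M\to M$. Then
$G\otimes G\otimes M\to G\otimes M\to M$, so $G\otimes G\to G$. This last
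homomorphism witnesses (T2) for every $X^d$. Moreover,
$G\cong G\otimes\one\to G\otimes M\to M$, so $G$ is good.

For (T3), let $Z$ be a set of elements of $I$. Let $A$ be $I$ with list $\{d\}$
on $Z$ and the empty list elsewhere. Using maximality of $M$ in the second step,
\begin{align*}
(I,Z)\to(G,X^d)&\iff A\otimes M\to M\iff(A\otimes M)\sqcup M\in\mathcal K\\
&\iff\bigl((A\sqcup\one)\otimes M\otimes W\bigr)\ltimes F\in\Free(P,R)
\text{ for all }F\in\cF.
\end{align*}
An element of the last structure is a pair $(v,c)$, where $v$ is an element of
$I$ or $\infty$, and $c$ lies in the fixed finite structure $M\times W\times F$.
Depending only on $c$, the pair is present always, never, or exactly when
$v\in Z$. Its marks depend only on $c$. The facts are those of the product of
$I\sqcup\one$ with the fixed structure, restricted to the pairs present.

So a Datalog program on $(I,Z)$ can define these facts and simulate $P$ on them.
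It uses one copy of each relation for each choice of the values $c$ and of the
arguments that equal $\infty$. It accepts if, for some $F$, it derives an
$R$-fact in the product of the marks. (Rules with an empty body can be guarded
by each input relation in turn. This affects only the empty instance, which must
be rejected anyway.) Hence $(G,X^d)$ has bounded width.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $2\Rightarrow3$]
Equip $T$ with the tests $(G,X^d)$ for the relations $N_d$. On an instance $I$,
its answers are $T(I,L^*)$, where $L^*(v)$ is the union of the lists of $f(v)$
over all homomorphisms $f$ from $I$ to the structure underlying $G$.

Since $(I,L_I)\to W\to G$, we have $L_I(v)\subseteq L^*(v)$ for all $v$. Listing
all the homomorphisms $f$ gives $(I,L^*)\to G\otimes\dots\otimes G\to G$, so
$(I,L^*)$ is good. By Lemmas~\ref{lem:good}(1) and~\ref{lem:program},
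\[q(I)\subseteq T(I,L^*)\subseteq T(I,L_I)=q(I).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:notests}]
One direction is Lemma~\ref{lem:tam}. For the other, let $P$ have a generalized
right-adjoint. We claim that each $\ba\in q(I)$ is the image of some
$\bu\in q(H)$, for a forest $H$ over $I$. If $P$ is tree-shaped, take an
unfolding of $P$, which is acyclic~\cite{CDO23}.

If $P$ is non-recursive, $q$ is a finite union of conjunctive queries. The
sparse incomparability lemma~\cite{FV98} gives, for each $A$ and $\ell$, a
structure $A'\to A$ that has no cycle of length at most $\ell$ and maps to the
same structures with at most $\ell$ elements as $A$ does. Apply it to
$A=(I,\{a_1\},\dots,\{a_k\})$ with $\ell$ large. Then $A'$ maps to no generator,
so one of the conjunctive queries has a match in $A'$ whose answer lies in the
product of the marks. The image of this match is the required forest.

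Such a pair $(H,\bu)$ is a refutation even when all lists equal $\Delta$. For
these lists, $q(I)\subseteq T(I,L)\subseteq T(I,L_I)=q(I)$. So $T$ without (R2)
defines $q$.
\end{proof}

\section{Proofs for Section~\ref{sec:beyond}}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Given a deterministic Turing machine, let $V_n$ be the set of words
$1^n0\,c\,\$^{|c|}$, where $c$ encodes an accepting computation on an input
beginning with $1^n0$, and the letter $\$$ does not occur in $c$. Let
$V=\bigcup_nV_n$. With the usual encoding, the words that are not accepting
computations form an effectively context-free language~\cite{Har67}. The same
then holds for the complement of $V$, since a wrong prefix or a wrong padding
can also be detected by a pushdown automaton. Finiteness of a recursively
enumerable set is $\Sigma^0_2$-complete~\cite{Soare}. So ``$V$ is finite'' is
$\Sigma^0_2$-hard, and ``every $V_n$ is finite'' is $\Pi^0_3$-hard.

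We start with part 2. The input schema has a binary relation $E_a$ for each
letter $a$, and unary relations $A$ and $F$. The program $P$ outputs a copy of
$A$, the reflexive symmetric closure $\sim$ of $\bigcup_aE_a$ on the active
domain, and a unary relation $B$. Distances refer to $\sim$. We let $B(x)$ hold
if some directed path from $x$ to an $F$-element has a label $w$ such that
\begin{itemize}
\item $w\notin V$, or
\item for some $n$, the word $w$ begins with $1^{n+1}$ and $x$ is within
distance $n$ of $A$.
\end{itemize}
The first condition is expressed by chain rules for a grammar. For the second,
use a ternary relation that extends a $\sim$-walk and an $E_1$-path from $x$ in
lockstep. The empty word is not in $V$, so $F\subseteq B$. If $x$ is at distance
exactly $n$ from $A$, then $B(x)$ holds iff some path from $x$ to $F$ has its
label outside $V_0\cup\dots\cup V_n$.

Let $\delta(I)$ be the distance between $A$ and $B$ in $P(I)$. Let $O_j$ be the
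reflexive symmetric path of length $j$ with $A$ at one end and $B$ at the other.
Then $O_j\to O_{j'}$ iff $j\ge j'$. If $\delta(I)$ is finite, then $P(I)$ is
homomorphically equivalent to $O_{\delta(I)}$: send each element to its distance
from $A$, truncated at $\delta(I)$. Otherwise, each component of $P(I)$ is
homomorphically equivalent to a loop with at most one of the labels $A,B$. It
follows that each class $\{I\mid P(I)\to J\}$ is a finite intersection of classes
defined by the conditions
\[I=\emptyset,\qquad A=\emptyset,\qquad F=\emptyset,\qquad
\delta(I)=\infty,\qquad\delta(I)>m\quad(m\ge0).\]
The negations of the first four are Boolean TAM queries. (Note that $\delta(I)$
is finite iff some component contains both an $A$-element and an $F$-element.)
If all $V_n$ are finite, then $\delta(I)\le m$ is also a TAM query, because it
involves only bounded distances and finitely many regular languages. By
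Lemma~\ref{lem:tam} with the empty target, all these classes are then finitely
generated. So $P$ has a weak right-adjoint.

Suppose instead that $V_m$ is infinite and $P$ has a weak right-adjoint. For
$w\in V_m$, let $I_w$ consist of two directed paths from an element $x$: one of
length $m$ to an $A$-element, and one with label $w$ to an $F$-element. Then
$\delta(I_w)>m$, so $I_w$ maps to some $K\in\Omega_P(O_{m+1})$, and
$\delta(K)>m$. Choose $w$ whose padding is longer than the number of elements of
any such $K$. The image of the padding repeats an element. Cutting out the
closed walk leaves a path from the image of $x$ to $F$ whose label is not in
$V$. So $\delta(K)\le m$, a contradiction. This proves the first claim of part 2.

For the second claim, make the outputs of $P$ auxiliary, and add the rule
$\exists z\,\rel{Copy}(x,z)\cd x\sim x$. Let the new outputs be the images of
$A$, $B$ and $\sim$ under $\rel{Copy}$. This program is weakly acyclic, and it
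outputs a copy of $P(I)$ on fresh elements. So it has a generalized
right-adjoint, with $\iota$ empty, iff $P$ has a weak one.

For part 1, Theorem~\ref{thm:main} gives membership in $\Sigma^0_2$: there is a
TAM program with tests that agrees with the given program on all instances. For
hardness, take the Boolean program that asks for a path from $A$ to $F$ with
label outside $V$. If $V$ is finite, it is equivalent to a TAM program. If $V$
is infinite, the same shortening of the padding, with the empty target, shows
that it has no adjoint.

For part 3, equivalence of a weakly acyclic $P$ with an arbitrary
$\exists$Datalog program $P'$ is a $\Pi^0_2$ condition. Indeed, for each $I$,
the finite instance $P(I)$ must map to the output of some finite stage of the
chase of $P'$, and the output of every finite stage must map to $P(I)$, in both
cases fixing $\adom(I)$. So being equivalent to a member of a recursively
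enumerable class is $\Sigma^0_3$, and cannot be $\Pi^0_3$-hard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pultr}]
The input schema has a unary relation $Z$ and binary relations $S,U$. Let $A$ be
the infinite structure on $\mathbb Z$ in which $Z=\{0\}$, $S$ is the successor
relation, and $U=\mathbb Z^2$. We use six predicates $p$, each with a tree $G_p$
as its \emph{guard} and with an intended meaning in $A$. Here $E$ ranges over
$\{S,U\}$.
\[\begin{array}{lll}
\text{predicate}&\text{guard}&\text{meaning}\\\hline
\rel{Me}(x,y)&U(x,y)&y=x\\
\rel{Pr}(x,y)&U(x,y)&y=x-1\\
\rel{Su}(y,x,y')&U(x,y),U(x,y')&y'=y+1\\
\rel{Lt}(y,x,y')&U(x,y),U(x,y')&y<y'\\
\rel{Eq}_E(y,x,z,w)&U(x,y),E(x,z),U(z,w)&y=w
\end{array}\]
Consider the following implications. The guards of all their atoms, including
the conclusion, are implicit premises.
\begin{align*}
Z(x)\wedge Z(y)&\Rightarrow\rel{Me}(x,y)\tag{a}\\
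Z(y)\wedge Z(w)&\Rightarrow\rel{Eq}_E(y,x,z,w)\tag{b}\\
\rel{Me}(x,y)\wedge\rel{Eq}_S(y,x,z,w)&\Rightarrow\rel{Pr}(z,w)\tag{c}\\
\rel{Eq}_U(y,x,z,w)\wedge\rel{Pr}(z,w)&\Rightarrow\rel{Su}(y,x,z)\tag{d}\\
\rel{Pr}(z,w)\wedge\rel{Su}(w,z,w')&\Rightarrow\rel{Me}(z,w')\tag{e}\\
\rel{Eq}_E(y,x,z,w)\wedge\rel{Su}(y,x,y')\wedge\rel{Su}(w,z,w')
 &\Rightarrow\rel{Eq}_E(y',x,z,w')\tag{f}\\
\rel{Su}(y,x,y')&\Rightarrow\rel{Lt}(y,x,y')\tag{g}\\
\rel{Lt}(y,x,y')\wedge\rel{Su}(y',x,y'')&\Rightarrow\rel{Lt}(y,x,y'')\tag{h}\\
\rel{Lt}(y,x,y')\wedge\rel{Lt}(y',x,y)&\Rightarrow\mathrm{false}\tag{i}
\end{align*}
The intended meanings satisfy all of them. In each implication, the guards and
the $Z$-atoms together form a tree.

\emph{The template.} Let
$Q_0=\{U(x,y),U(x,z),U(z,w),S(x,z'),U(z',w')\}$. This tree contains a copy of
every $G_p$, and we fix one for each $p$. There are two kinds of output
relations.
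\begin{itemize}
\item For each $p$, a binary relation $\approx_p$. Its structure consists of two
copies of $Q_0$ glued along $G_p$.
\item For each implication, a relation with one argument for each predicate atom
in it. Its structure is the tree of the implication, with a fresh copy of $Q_0$
glued along $G_p$ to the guard of each $p$-atom.
\end{itemize}
The maps $\epsilon_i$ are the inclusions of the copies of $Q_0$. Gluing two
trees along a common subtree gives a tree. So all these structures are trees,
and by induction on the number of facts, $\Lambda$ sends trees to trees.

\emph{The target.} The elements of $J$ are the sets of predicates. Two sets are
related by $\approx_p$ if both or neither contain $p$. The relation of an
implication holds for the tuples that satisfy it, where a $p$-atom counts as
true if its argument contains $p$. Sending each $f:Q_0\to A$ to the set of those
$p$ whose intended meaning holds on $f|_{G_p}$ shows that $\Gamma(A)\to J$.

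Suppose that $\Gamma$ has a weak right-adjoint. Every finite substructure of $A$
maps to a member of $\Omega_\Gamma(J)$. By compactness there is a $g:A\to J'$
for one such member $J'$. There is also an $h:\Gamma(J')\to J$.

Every match $\ba$ of $G_p$ in $A$ extends to some $f:Q_0\to A$, since $Q_0$ is a
tree without $Z$-facts and every integer has in- and out-neighbours for $S$ and
$U$. Declare $p(\ba)$ \emph{true} if $p\in h(g\circ f)$. Because $h$ preserves
$\approx_p$, this depends only on $p$ and $g(\ba)$. Because $h$ preserves the
other relations, (a)--(i) hold for this notion of truth.

We show by induction on $i\ge0$ that $\rel{Me}(i,i)$ is true, and that
$\rel{Eq}_E(i,x,z,i)$ is true whenever $E(x,z)$. For $i=0$, use (a) and (b).
Given the claim for $i$, implication (c) yields $\rel{Pr}(i+1,i)$. Then (d)
yields $\rel{Su}(i,x,i+1)$ for every $x$. Now (e) and (f) give the claim for
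$i+1$.

By (g) and (h), $\rel{Lt}(i,0,j)$ is true whenever $0\le i<j$. As $J'$ is
finite, there are such $i<j$ with $g(i)=g(j)$. Then $\rel{Lt}(j,0,i)$ is true as
well, contradicting implication~(i).
\end{proof}

\end{document}
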